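\documentclass[oneside,reqno,11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theoremLetter}{Theorem}
\renewcommand{\thetheoremLetter}{\Alph{theoremLetter}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\breve{\mathcal{O}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sV}{\mathscr{V}}
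\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\underline{\mathbf{x}}}
\newcommand{\ux}{\underline{x}}
\newcommand{\hFal}{h_{\mathrm{Fal}}}
\newcommand{\hCM}{h^{\mathrm{CM}}_{\widehat{\mathcal{E}}^{\vee}}}
\newcommand{\dtau}{\delta_{\mathrm{tau}}}
\newcommand{\LZ}{{}^{\mathbb{L}}\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\title[Geometric local-to-global via CM elliptic curves]{Co-rank $1$ Arithmetic Siegel--Weil: \\ Geometric local-to-global via CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

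\begin{document}

\begin{abstract}
We give a short proof of R.~C.~Chen's non-Archimedean local-to-global formula for Kudla--Rapoport special cycles of co-rank at most $1$ on unitary Shimura varieties. The formula expresses the horizontal and vertical intersection numbers at a prime $p$ through one local special cycle on a Rapoport--Zink space.

A choice of basis in singular homology shows that each abelian variety on the generic fiber of the cycle is, up to prime-to-$p$ isogeny, an explicit product of CM elliptic curves. Both its height and its $p$-divisible group are read off from this product. The required uniformization is then proved by one argument for split, inert and ramified primes. The prime $p=2$ may be inert.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the main theorem of Chen's paper \cite{CheIII}, recalled below as Theorem \ref{thm:main}. Sections \ref{ss:intro:ASW}--\ref{ss:intro:theorem} lead up to its statement. Section \ref{ss:intro:strategy} describes the new proof and its relation to earlier work.

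\subsection{Arithmetic Siegel--Weil}\label{ss:intro:ASW}

Let $F\subset\CC$ be an imaginary quadratic field with discriminant $\Delta$, class number $h_F$, and $w_F$ roots of unity. Let $L$ be a Hermitian $\cO_F$-lattice of signature $(n-1,1)$ with $n\geq 2$, and put $V=L\otimes\Q$. Throughout, $p$ is a prime such that $L\otimes\Z_p$ is self-dual for the trace pairing, with $p\neq2$ if $p$ ramifies in $F$. We fix a level, consisting of open subgroups $K_0\subseteq\widehat{\cO}_F^{\times}$ and $K\subseteq\mathrm{Stab}_{U(V)(\A_f)}(L\otimes\widehat{\Z})$ which contain the full factors at $p$.

These data define a smooth Rapoport--Smithling--Zhang moduli stack $\cM$ over $\cO_{F,(p)}=\cO_F\otimes\Z_{(p)}$. It carries a metrized dual tautological line bundle $\widehat{\cE}^{\vee}$, and a Kudla--Rapoport special cycle $\cZ(T)\to\cM$ for each $m\times m$ Hermitian matrix $T$ over $F$ (Section \ref{s:moduli}). Unless stated otherwise, we assume
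\[
m\in\{n-1,n\},\qquad r\coloneqq\rank T\geq n-1 .
\]
We also assume that $T$ is positive semi-definite, since otherwise all the cycles and index sets below are empty.

The co-rank $1$ arithmetic Siegel--Weil formula \cite{CheI,CheIV} identifies the arithmetic degree of $\cZ(T)$, for $r=n-1$, with the derivative of a Fourier coefficient of an Eisenstein series. The comparison is made one place at a time, so the arithmetic degree must first be broken into local terms. We are concerned with this step at the finite places.

\subsection{Global decomposition}\label{ss:intro:global}

The symbol $\equiv$ will denote equality in $\R/\sum_{\ell\neq p}\Q\log\ell$, which is where arithmetic degrees over $\cO_{F,(p)}$ take their values. Let $\cZ(T)_{\sH}$ be the scheme-theoretic closure of the generic fiber of $\cZ(T)$, and let $\LZ(T)_{\sV,p}$ be the derived vertical class (Section \ref{ss:vertical_classes}). The global intersection numbers at $p$ are the elements of $\Q\log p$ determined by
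\begin{align}
\Int_{\sH,p,\mathrm{global}}(T)&\equiv\widehat{\deg}\bigl(\widehat{\cE}^{\vee}|_{\cZ(T)_{\sH}}\bigr)-(\deg_{\Z}\cZ(T)_{\sH})\cdot\hCM,\label{eq:globalH}\\
\Int_{\sV,p,\mathrm{global}}(T)&=\deg_{\F_p}\bigl(\LZ(T)_{\sV,p}\cdot(\cE^{\vee})^{n-m}\bigr)\log p .
\end{align}
That \eqref{eq:globalH} has a solution in $\Q\log p$ will come out of the proof. With $\hFal$ the stable Faltings height and $\gamma$ Euler's constant, the height constant is\footnote{This is the constant of \cite[\S3.3]{CheIII}, which is the one used in the proofs there. In the expression printed in \cite[\S1.2]{CheIII}, the Faltings height appears with the opposite sign.}
\begin{equation}\label{eq:hCM}
\hCM=-2\hFal(\CC/\cO_F)-\tfrac12\log(4\pi e^{\gamma}).
\end{equation}
If every prime satisfies our hypotheses, the right-hand side of \eqref{eq:globalH} is a real number, and it equals $\sum_p\Int_{\sH,p,\mathrm{global}}(T)$ by linear independence of the numbers $\log p$.

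\subsection{Local-to-global: Non-Archimedean}\label{ss:intro:theorem}

Choose a prime of $F$ above $p$. Let $\breve F_p$ be the completed maximal unramified extension of the completion of $F$ there, with ring of integers $\bO$ and residue field $k$. Put $F_p=F\otimes\Q_p$ and $\cO_{F_p}=\cO_F\otimes\Z_p$.

A base point in $\cM(k)$, chosen as in Section \ref{ss:framing}, determines a Rapoport--Zink space $\cN$ over $\Spf\bO$ and positive definite Hermitian spaces $\bW$ and $\bW^{\perp}$ over $F$. Their dimensions are $n$ and $0$ for nonsplit $p$, and $n-1$ and $1$ for split $p$. Put $I_1=U(\bW)\times U(\bW^{\perp})$, and let $K_1$ be the maximal compact subgroup of $U(\bW^{\perp}_p)\coloneqq U(\bW^{\perp})(\Q_p)$. A tuple $\bx\in\bW^m$ gives a local special cycle $\cZ(\bx_p)\subseteq\cN$ and, through an embedding $\bW\subseteq V\otimes\A_f^p$, a set
\[
\cZ(\bx^p)=\{g\in U(V)(\A_f^p)/K^p:\ g^{-1}\bx\in(L\otimes\widehat{\Z}^p)^m\}.
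\]
The group $I_1(\Q)$ acts on
\[
J(T)\coloneqq\coprod_{\bx\in\bW^m,\ (\bx,\bx)=T}U(\bW_p^{\perp})/K_1\times\cZ(\bx^p).
\]

Let $\fX_0$ be the canonical lifting, that is, the $p$-divisible group of an elliptic curve over $\bO$ with $\cO_F$-action of signature $(1,0)$. A \emph{quasi-canonical lifting} $\fX_s$ of level $s$ is a $p$-divisible group over a finite extension of $\bO$ which is isogenous to $\fX_0$ and has endomorphism ring $\Z_p+p^s\cO_{F_p}$ \cite{Gro86}. For an isogeny $\psi_s\colon\fX_0\to\fX_s$ of the minimal degree $p^s$, put
\begin{equation}\label{eq:delta}
\dtau(s)\coloneqq v_p(\Lie\psi_s)-\frac s2=-\frac12\left(s-\frac{(1-p^{-s})(1-\epsilon_p)}{(1-p^{-1})(p-\epsilon_p)}\right).
\end{equation}
Here $v_p(p)=1$, and $\epsilon_p=1,-1,0$ for $p$ split, inert, ramified. The closed form is due to Nakkajima and Taguchi \cite{NT91} (see also \cite[Proposition 10.3]{KRY04}). We use it only to know that $\dtau(s)$ is independent of choices.

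For any $\bx\in\bW^m$ with Gram matrix $T$, the local intersection numbers are
\begin{align}
\Int_{\sH,p}(T)&=2\sum_{\cZ}\deg(\cZ)\,\dtau(s_{\cZ})\log p,\\
\Int_{\sV,p}(T)&=2[\breve F_p:\breve{\Q}_p]^{-1}\deg_k\bigl(\LZ(\bx_p)_{\sV}\cdot(\cE^{\vee})^{n-m}\bigr)\log p .
\end{align}
The sum is over the irreducible components $\cZ$ of the flat part $\cZ(\bx_p)_{\sH}$, and $\deg(\cZ)$ is the degree over $\bO$. The integer $s_{\cZ}$ is the $s$ for which the universal $p$-divisible group $X$, pulled back to a finite extension of the normalization of $\cZ$, admits an $\cO_F$-linear isomorphism
\begin{equation}\label{eq:shape}
X\cong\fX_0^{n-2}\times(\fX_s\otimes_{\Z_p}\cO_{F_p}).
\end{equation}
There is at most one such $s$, because \eqref{eq:shape} forces the center of $\End(X)$ to be $\Z_p+p^s\cO_{F_p}$. Our proof will also show that $s_{\cZ}$ exists and that all the degrees involved are finite, as soon as $J(T)\neq\emptyset$. For $J(T)=\emptyset$, the right-hand side below is read as $0$.

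\begin{theoremLetter}[{\cite[\S1.4, \S6.8, \S6.9]{CheIII}}]\label{thm:main}
For $*=\sH$ and for $*=\sV$, we have
\[
\Int_{*,p,\mathrm{global}}(T)=\Int_{*,p}(T)\cdot\nu(T),
\qquad
\nu(T)\coloneqq[\widehat{\cO}_F^{\times}:K_0]\,\frac{h_F}{w_F}\cdot\deg\bigl[I_1(\Q)\backslash J(T)\bigr],
\]
where $\deg[-]$ is groupoid cardinality.
\end{theoremLetter}

This is the general form proved in the body of \cite{CheIII}: the level away from $p$ is arbitrary, and $L$ need only be self-dual at $p$. It also covers the horizontal formula when $p=2$ is inert, a case excluded there.

\subsection{Strategy and previous work}\label{ss:intro:strategy}

The horizontal formula is the hard part of the theorem. Chen starts from \eqref{eq:shape}, which is supplied by the classification of horizontal local special cycles \cite{KR11,LZ22,LL22,CheI}. He defines a change of height along local isogenies, descends \eqref{eq:shape} and certain minimal isogenies to $p$-divisible groups over a number ring, and then shows that isogenies of these $p$-divisible groups compute heights of abelian varieties \cite[\S\S4--5]{CheIII}. The last step rests on Tate's full faithfulness theorem and on Faltings's proof of the Tate conjecture for abelian varieties.

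We begin over $\CC$ instead. Put $E_s=\CC/(\Z+p^s\cO_F)$. For the abelian variety $A$ at a complex point of $\cZ(T)$, we write down a basis of $H_1(A,\Z_{(p)})$ which defines a prime-to-$p$ isogeny
\[
E_0^{n-2}\times(E_s\otimes_{\Z}\cO_F)\longrightarrow A
\]
(Proposition \ref{prop:structure}). On $p$-divisible groups this is \eqref{eq:shape}, with the same $s$ at all places above $p$. On Lie algebras it reduces the height of the point to the Faltings height of $E_s$. None of the tools in the previous paragraph is needed.

It remains to show that, for small level, the $p$-adic completion of $\cZ(T)_{\bO}$ consists of $\nu(T)$ copies of $\cZ(\bx_p)$ (Proposition \ref{prop:uniformization}). The uniformization map is that of Rapoport--Zink \cite[Chapter 6]{RZ96} and Kudla--Rapoport \cite{KR14}, but we do not quote their uniformization theorems. Every abelian variety on $\cZ(T)$ is isogenous to a product of CM elliptic curves, and this lets us check directly that the map is a torsor. Our use of the Hasse principle adapts the argument for split primes in \cite[\S6.6]{CheIII} to all $p$. The isoclinic lifting theorem and the formal algebraic stacks used there do not appear.

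The idea of computing heights of special points through explicit global isogenies goes back to \cite{NT91} and, for Shimura curves, to Kudla--Rapoport--Yang \cite[\S10]{KRY04}. The Serre tensor $E\otimes_{\Z}\cO_F$ is used for $n=2$ in \cite[\S14]{KR14}, and the form of our isogeny is suggested by the known local statement \eqref{eq:shape}. Two recent papers are also related. Chen and Zhu \cite{CZ26} carry out an analogue of the procedure of \cite{CheIII} on a product of modular curves, and simplify it, for example by working with a ratio in which the groupoid cardinality cancels. Guo \cite{Guo26} computes heights of small CM cycles on unitary Shimura varieties over general CM fields by comparing generating series. His formula has the local terms \eqref{eq:delta}, and his local conductor is our $s$, both up to normalization.

\subsection{Outline}

Part \ref{part:cycles} recalls the global objects. Part \ref{part:heights} constructs the isogeny and computes the height of each point. Part \ref{part:uniformization} proves the uniformization and deduces Theorem \ref{thm:main}. From \cite{CheI,CheIII} we take only definitions. The results we quote are classical: Deuring's theory, rigidity and extension of homomorphisms of abelian schemes, the Serre--Tate theorem, representability of the moduli problems, the Hasse principle, and the elementary isogeny formula \eqref{eq:faltings}.

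\part{Global special cycles}\label{part:cycles}

\section{Moduli stacks and cycle classes}\label{s:moduli}

Write $\cO_F=\Z[\omega]$ and $\sqrt{\Delta}=\omega-\bar\omega$. Hermitian forms are linear in the second variable. We write $\Hom^0=\Hom\otimes\Q$, and $x^{\dagger}$ for the adjoint of a quasi-homomorphism $x$ between quasi-polarized abelian schemes. Elliptic curves carry their principal polarizations unless stated otherwise. A superscript $\sigma$ means that an $\cO_F$-action has been conjugated.

\subsection{Integral models}\label{ss:models}

The stack $\cM$ classifies tuples $(A_0,A,\lambda,\eta_0,\eta)$ over $\cO_{F,(p)}$-schemes, as follows.
\begin{enumerate}
\item $A_0$ and $A$ are abelian schemes with $\cO_F$-actions of signatures $(1,0)$ and $(n-1,1)$. If $p$ is ramified, $\Lie A$ also satisfies the wedge and spin conditions of \cite{RSZ21}. These are closed conditions.
\item $\lambda$ is a quasi-polarization of $A$ with $a^{\dagger}=\bar a$ for $a\in\cO_F$, such that $\lambda\circ\sqrt{\Delta}$ induces an isomorphism $A[p^{\infty}]\to A^{\vee}[p^{\infty}]$.
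\item $\eta_0$ is a $K_0^p$-orbit of $\cO_F$-linear isomorphisms $T^pA_0\to\cO_F\otimes\widehat{\Z}^p$, and $\eta$ is a $K^p$-orbit of isometries $\Hom_{\cO_F}(T^pA_0,T^pA)\to L\otimes\widehat{\Z}^p$. Here $T^p$ is the prime-to-$p$ Tate module, and the pairing on homomorphisms is $(x,y)=x^{\dagger}y$.
\end{enumerate}
It is a smooth separated Deligne--Mumford stack of finite type and relative dimension $n-1$ \cite{RSZ21}. We call the level \emph{small} if $K_0$ and $K$ lie in the principal congruence subgroups of some level $N\geq3$ prime to $p$. In that case $\cM$ is a scheme.

Let $(\Lie A)^+\subseteq\Lie A$ be the subsheaf on which $\cO_F$ acts through the structure map. The quotient is a line bundle on which $\cO_F$ acts through the conjugate of the structure map, and
\[
\cE^{\vee}=\Lie A_0\otimes\bigl(\Lie A/(\Lie A)^+\bigr).
\]
In characteristic $0$ there is an eigenspace decomposition $\Lie A=(\Lie A)^+\oplus(\Lie A)^-$, which we write as $\xi=\xi^++\xi^-$. For a quasi-polarized complex abelian variety $A$ with alternating Riemann form $\langle-,-\rangle$, put $H_A(\xi)=|\langle i\xi,\xi\rangle|$ on $\Lie A$. The metric on $\cE^{\vee}$, normalized as in \cite[\S3.3]{CheIII}, is
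\begin{equation}\label{eq:metric}
\|\xi_0\otimes\xi\|^2=4\pi e^{\gamma}|\Delta|\cdot\pi H_{A_0}(\xi_0)\cdot\pi H_A(\xi^-).
\end{equation}
The Faltings metric of an elliptic curve $E$ is normalized by $\|\alpha\|^2=\frac{i}{2\pi}\int_{E(\CC)}\alpha\wedge\bar\alpha$. The square of the dual norm on $\Lie E$ is then $\pi H_E$.

\subsection{Special cycles}\label{ss:cycles}

The stack $\cZ(T)$ classifies points of $\cM$ together with a tuple $\ux\in\Hom_{\cO_F}(A_0,A)^m$ whose Gram matrix $(\ux,\ux)$ is $T$. It is finite and unramified over $\cM$, as in \cite[Proposition 2.9]{KR14}. Indeed, it is of finite type because $(x_i,x_i)$ determines the Hilbert polynomial of the graph of $x_i$ (an observation made explicit in \cite[Appendix B]{CheIII}), unramified by rigidity, and proper by the N\'eron mapping property.

Passing to a level of index $d$ replaces $\cZ(T)$ by a finite \'etale cover of degree $d$, so it multiplies the global intersection numbers by $d$. It also multiplies $\nu(T)$ by $d$, since shrinking $K$ replaces $J(T)$ by an $I_1(\Q)$-equivariant cover whose degree is the index. The local numbers do not change. Hence \emph{we assume from now on that the level is small}.

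Fix a nonsingular principal submatrix $T^{\flat}$ of $T$ of size $n-1$. On $\cZ(T)$, the corresponding entries of $\ux$ define a homomorphism $y\colon A_0^{n-1}\to A$ with $y^{\dagger}y=T^{\flat}$.

We use the following facts about elliptic curves with $\cO_F$-action over an algebraically closed field \cite{Deu41}. They are defined over the algebraic closure of the prime field, and two of the same signature are $F$-linearly isogenous. In characteristic $0$ they are all Galois conjugate and have potentially good reduction everywhere. In characteristic $p$ they are ordinary if $p$ is split. If $p$ is nonsplit they are supersingular, and then any two are $F$-linearly isogenous by Skolem--Noether.

\begin{lemma}\label{lem:complement}
Let $(A_0,A,\ldots)$ be a geometric point of $\cM$, and let $y\colon A_0^{n-1}\to A$ be an $F$-linear quasi-homomorphism with $y^{\dagger}y=T^{\flat}$. The orthogonal complement $B\subseteq A$ of the image of $y$ is $F$-linearly isogenous to $A_0^{\sigma}$. In characteristic $0$, the orthogonal projector $q\in\End^0_F(A)$ onto $B$ acts on $\Lie A$ by $\xi\mapsto\xi^-$.
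\end{lemma}

\begin{proof}
The projector is $q=1-y(T^{\flat})^{-1}y^{\dagger}$, and $A$ is $F$-linearly isogenous to $A_0^{n-1}\times B$. So $B$ is an elliptic curve with $\cO_F$-action, which suffices in nonsplit characteristic $p$. In the other cases signature is an isogeny invariant, so $B$ has signature $(0,1)$. The last assertion follows from the signatures of the two factors.
\end{proof}

\begin{lemma}\label{lem:generic}
The generic fiber of $\cZ(T)$ is finite \'etale over $F$. It is empty if $r=n$.
\end{lemma}

\begin{proof}
Locally on $\cM(\CC)$, trivialize $\Hom_F(H_1(A_0,\Q),H_1(A,\Q))$. The Hodge filtration identifies $\cM(\CC)$ locally with the $(n-1)$-dimensional ball of negative lines in the associated complex Hermitian space. A homomorphism $x_i$ deforms exactly along the analytic subspace of lines orthogonal to $x_i$ (cf.\ \cite[\S3]{KR14}). Thus $\cZ(T)(\CC)$ is locally cut out by $r$ independent linear equations.
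\end{proof}

\subsection{Vertical classes}\label{ss:vertical_classes}

We unwind the definition in \cite[\S3.6]{CheIII}. Choose $P\in M_m(\cO_F)\cap\mathrm{GL}_m(\cO_{F,(p)})$ such that ${}^t\bar PTP=\diag(0,T')$ with $T'$ nonsingular of size $r$. Let $t_1,\ldots,t_r$ be the diagonal entries of $T'$. The last $r$ entries of $\ux P$ define a map
\[
\cZ(T)\longrightarrow\cZ(t_1)\times_{\cM}\cdots\times_{\cM}\cZ(t_r).
\]
It is an open and closed immersion, because Gram matrices and divisibility by integers prime to $p$ are locally constant. Let $\cT_i$ be the restriction to $\cZ(T)$ of the $i$-th homology sheaf of $\cO_{\cZ(t_1)}\otimes^{\mathbb L}_{\cO_{\cM}}\cdots\otimes^{\mathbb L}_{\cO_{\cM}}\cO_{\cZ(t_r)}$.

The class $\sum_i(-1)^i[\cT_i]$ is the sum of a horizontal part and a vertical part, well defined up to classes supported on the finite set $\cZ(T)_{\sH}\cap\cZ(T)_{\F_p}$. By definition, $\LZ(T)_{\sV,p}$ is the vertical part times $(\cE^{\vee})^{m-r}$, where $\cE^{\vee}$ stands for $[\cO]-[\cE]$. The quotient of $\cT_i$ by its $p$-power torsion $\cT_i[p^{\infty}]$ lives on $\cZ(T)_{\sH}$. The finite set above is empty for $r=n$, and $[\cO]-[\cE]$ kills classes with finite support. Therefore
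\begin{equation}\label{eq:vertical}
\deg_{\F_p}\bigl(\LZ(T)_{\sV,p}\cdot(\cE^{\vee})^{n-m}\bigr)=\sum_i(-1)^i\chi\Bigl(\bigl[\cT_i[p^{\infty}]\bigr]\cdot([\cO]-[\cE])^{n-r}\Bigr),
\end{equation}
where the Euler characteristic $\chi$ is computed with lengths over $\Z_{(p)}$.

\part{Change of heights}\label{part:heights}

\section{Heights and quasi-canonical liftings}\label{s:heights}

In this section $r=n-1$, and $\overline F$ is the algebraic closure of $F$ in $\CC$.

\subsection{Elliptic curves}

For an isogeny $\phi\colon A_1\to A_2$ of abelian schemes over the ring of integers of a number field $F'$, one has \cite[Lemma 5]{Fal86}
\begin{equation}\label{eq:faltings}
\hFal(A_2)-\hFal(A_1)=\frac12\log\deg\phi-\frac{1}{[F':\Q]}\log\#\coker(\Lie\phi).
\end{equation}

The curve $E_s=\CC/(\Z+p^s\cO_F)$ has a model with good reduction over a number field, and $\zeta\mapsto p^s\zeta$ is an isogeny $E_0\to E_s$ of degree $p^s$. The elements of $F_p$ preserving the Tate module of $E_s$ form the order $\Z_p+p^s\cO_{F_p}$. So at every place above $p$, the group $E_s[p^{\infty}]$ is a quasi-canonical lifting of level $s$, and our isogeny is a $\psi_s$. Now \eqref{eq:faltings} and \eqref{eq:delta} give the formula of \cite{NT91},
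\begin{equation}\label{eq:NT}
\hFal(E_s)=\hFal(E_0)-\dtau(s)\log p .
\end{equation}

\subsection{Serre tensor}

Let $\cO_F$ act on $E_0$ by scalar multiplication, and on the abelian surface $E_s\otimes_{\Z}\cO_F$ through the second factor. The following proposition is the key step.

\begin{proposition}\label{prop:structure}
Let $(A_0,A,\ldots,\ux)\in\cZ(T)(\CC)$, and let $q$ be as in Lemma \ref{lem:complement}. For some $s\geq0$, there is an $\cO_F$-linear isogeny of degree prime to $p$
\[
f\colon E_0^{n-2}\times(E_s\otimes_{\Z}\cO_F)\longrightarrow A
\]
such that $\theta\coloneqq q\circ f|_{E_s\otimes1}\in\Hom^0(E_s,A)$ satisfies $|\Delta|\cdot\theta^{\dagger}\theta\in\Z_{(p)}^{\times}$.
\end{proposition}

\begin{proof}
View $\Lambda=H_1(A,\Z_{(p)})$ inside $\Lie A$. It is free of rank $n$ over the principal ideal domain $\cO_{F,(p)}$. We write $av$ for the action of $a\in F$ on $v\in\Lie A$, and $\zeta*v$ for scalar multiplication by $\zeta\in\CC$. Thus
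\begin{equation}\label{eq:star}
a*v=av^++\bar av^-\qquad(a\in F).
\end{equation}
Let $(-,-)$ be the Hermitian form on $\Lambda\otimes\Q$ for which the Riemann form of $\lambda$ is $\langle v,w\rangle=\tr_{F/\Q}\bigl((v,w)/\sqrt{\Delta}\bigr)$. Condition (2) of Section \ref{ss:models} says that $\sqrt{\Delta}\,(-,-)$ is a perfect $\cO_{F,(p)}$-valued pairing on $\Lambda$. By Lemma \ref{lem:complement}, the submodules $\Lambda^{\pm}=\Lambda\cap(\Lie A)^{\pm}$ are orthogonal, of ranks $n-1$ and $1$.

\emph{The basis.} Let $e$ generate $\Lambda^-$, and put $c=-(e,e)\in\Q^{\times}$. Since $c\sqrt{\Delta}\in\cO_{F,(p)}$ and $v_p(\Delta)\leq1$, the integer $s\coloneqq v_p(c)$ is nonnegative. The vector $e$ is primitive in $\Lambda$, so there is $v\in\Lambda$ with $(e,v)=1/\sqrt{\Delta}$. Then
\[
\Lambda=\Lambda^+\oplus\cO_{F,(p)}v,\qquad v^-=\frac{-e}{c\sqrt{\Delta}},\qquad u\coloneqq c\sqrt{\Delta}\,v^+=e+c\sqrt{\Delta}\,v\in\Lambda^+ .
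\]
We may assume that $u$ is primitive. Indeed, if $p\mid c\Delta$, then $u$ is congruent to $e$ modulo every maximal ideal of $\cO_{F,(p)}$. If $p\nmid c\Delta$, then by adding an element of $\Lambda^+$ to $v$ we can make $u$ any element of $\Lambda^+$.

Extend $u$ to a basis $w_1,\ldots,w_{n-2},u$ of $\Lambda^+$. By \eqref{eq:star},
\[
(c\omega)*v=c\omega v^++c\bar\omega v^-=c\bar\omega v+u .
\]
Hence
\begin{equation}\label{eq:basis}
w_1,\ \ldots,\ w_{n-2},\ v,\ (c\omega)*v\qquad\text{is an $\cO_{F,(p)}$-basis of $\Lambda$.}
\end{equation}

\emph{The isogeny.} Consider the map
\[
\CC^{n-2}\oplus(\CC\otimes_{\Z}\cO_F)\to\Lie A,\qquad(\zeta_1,\ldots,\zeta_{n-2},\zeta\otimes a)\mapsto\sum_i\zeta_i*w_i+a(\zeta*v).
\]
It is $\CC$-linear, and it is $\cO_F$-linear because $w_i\in(\Lie A)^+$. We have $H_1(E_0,\Z_{(p)})=\cO_{F,(p)}$ and $H_1(E_s,\Z_{(p)})=\Z_{(p)}\oplus\Z_{(p)}c\omega$. So \eqref{eq:basis} says exactly that the map carries $H_1(E_0^{n-2}\times(E_s\otimes\cO_F),\Z_{(p)})$ isomorphically onto $\Lambda$. It therefore defines a prime-to-$p$ quasi-isogeny $f$.

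\emph{The polarization.} We have $\theta(\zeta)=\zeta*v^-$. The Riemann form of $E_s$ takes the value $\pm1$ on the pair $(1,p^s\omega)$, so
\[
\pm\theta^{\dagger}\theta=\langle v^-,p^s\bar\omega v^-\rangle=-p^s(v^-,v^-)=\frac{p^s}{c\,|\Delta|}.
\]
Thus $|\Delta|\theta^{\dagger}\theta\in\Z_{(p)}^{\times}$. Multiplying $f$ by a suitable integer prime to $p$ makes it an isogeny and preserves this property.
\end{proof}

\subsection{Heights of points}

\begin{corollary}\label{cor:height}
Let $z=(A_0,A,\ldots,\ux)\in\cZ(T)(\overline F)$, and let $s=s(z)$ be given by Proposition \ref{prop:structure}. For a sufficiently large number field $F'$, the point $z$ extends to $R=\cO_{F'}\otimes\Z_{(p)}$, and the following hold.
\begin{enumerate}
\item At every place of $F'$ above $p$, the group $X=A[p^{\infty}]$ satisfies \eqref{eq:shape}.
\item We have $\displaystyle\frac{1}{[F':\Q]}\widehat{\deg}(z^*\widehat{\cE}^{\vee})\equiv\hCM+\dtau(s)\log p$.
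\end{enumerate}
\end{corollary}

\begin{proof}
Choose $F'$ so that $z$ and $f$ are defined over it and $A_0$, $E_0$, $E_s$ have good reduction. Then so does $A$. The homomorphisms and $\lambda$ extend over $R$ by the N\'eron mapping property, the level structures extend because prime-to-$p$ torsion is finite \'etale, and the conditions on $\Lie A$ are closed. So $z\in\cZ(T)(R)$. Since $\deg f$ is invertible in $R$, the isogeny $f$ induces isomorphisms on $p$-divisible groups and on Lie algebras over $R$. This gives (1), and
\[
\Lie A\cong(\Lie E_0)^{n-2}\oplus(\Lie E_s\otimes_{\Z}\cO_F).
\]

The first summand lies in $(\Lie A)^+$. The second is generated over $\cO_F$ by $\Lie E_s\otimes1$, and $\cO_F$ acts by scalars on $\Lie A/(\Lie A)^+$. So the map of line bundles $\Lie E_s\to\Lie A/(\Lie A)^+$ is surjective, hence an isomorphism. We obtain
\[
z^*\cE^{\vee}\cong\Lie A_0\otimes\Lie E_s .
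\]
For every embedding $F'\to\CC$ and $\xi\in\Lie E_s$, we have $H_A((f\xi)^-)=H_A(\theta\xi)=\theta^{\dagger}\theta\cdot H_{E_s}(\xi)$. So the squared norm \eqref{eq:metric} is $4\pi e^{\gamma}\cdot|\Delta|\theta^{\dagger}\theta$ times the one given by the two dual Faltings metrics. As $\log(|\Delta|\theta^{\dagger}\theta)\equiv0$, we find
\[
\frac{1}{[F':\Q]}\widehat{\deg}(z^*\widehat{\cE}^{\vee})\equiv-\hFal(A_0)-\hFal(E_s)-\tfrac12\log(4\pi e^{\gamma}).
\]
Since $\hFal(A_0)=\hFal(E_0)$, part (2) follows from \eqref{eq:hCM} and \eqref{eq:NT}.
\end{proof}

\begin{remark}
Applying \eqref{eq:faltings} to $f$ also gives $\hFal(A)\equiv n\,\hFal(E_0)-2\dtau(s)\log p$. Summed over $z$, this is the Faltings height variant recorded at the end of \cite[\S6.9]{CheIII}.
\end{remark}

\part{Uniformization}\label{part:uniformization}

\section{Non-Archimedean uniformization}\label{s:uniformization}

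In this section $S$ is an $\bO$-scheme on which $p$ is locally nilpotent, and $\overline S=S\otimes_{\bO}k$. We write $\breve{\cZ}(T)$ for the $p$-adic completion of $\cZ(T)_{\bO}$.

We use two forms of rigidity for abelian schemes. Their $\Hom$ schemes are separated and unramified, so a homomorphism over a connected base is determined by one fiber \cite[Corollary 6.2]{MFK94}. When $p$ is nilpotent, quasi-homomorphisms lift uniquely along nilpotent thickenings \cite[Lemma 1.1.3]{Kat81} (Drinfeld rigidity).

\subsection{Framing objects}\label{ss:framing}

Fix a point $(\bA_0,\bA,\boldsymbol{\lambda},\boldsymbol{\eta}_0,\boldsymbol{\eta})\in\cM(k)$ such that $\bA$ is $F$-linearly isogenous to $\bA_0^{n-1}\times\bA_0^{\sigma}$. For nonsplit $p$ this is any supersingular point. Put $\bW=\Hom^0_F(\bA_0,\bA)$. Put $\bW^{\perp}=\Hom_F^0(\bA_0^{\sigma},\bA)$ for split $p$, and $\bW^{\perp}=0$ otherwise. Then
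\[
I_1(\Q)=\{\alpha\in\End_F^0(\bA):\alpha^{\dagger}\alpha=1\}.
\]
Fix representatives of $\boldsymbol{\eta}_0$ and $\boldsymbol{\eta}$. They give the maps $\bW\to V\otimes\A_f^p$ and $I_1(\Q)\to U(V)(\A_f^p)$. We require:
\begin{equation}\label{eq:basepoint}
\text{if $\cZ(T)(k)\neq\emptyset$, then some $\mathbf y\in\bW^{n-1}$ has Gram matrix $T^{\flat}$.}
\end{equation}
For nonsplit $p$ this is automatic. Indeed, a positive definite Hermitian space is determined by its dimension and determinant (Landherr's theorem), so $\bW$ has Gram matrix $\diag(T^{\flat},t)$ for some $t>0$. For split $p$ it holds if the base point lies under a point of $\cZ(T)(k)$. This choice is allowed by Lemma \ref{lem:complement}, and it is the one made in \cite[\S6.6]{CheIII}.

Put $\bX=\bA[p^{\infty}]$, and identify the special fiber of $\fX_0$ with $\bA_0[p^{\infty}]$. Let $\widetilde{\cN}$ classify triples $(X,\lambda,\rho)$ over $S$. Here $(X,\lambda)$ is a quasi-polarized $p$-divisible group with $\cO_F$-action, subject to the conditions imposed on $A$ in (1) and (2) of Section \ref{ss:models}, and $\rho\colon X_{\overline S}\to\bX_{\overline S}$ is an $F$-linear quasi-isogeny with $\rho^*\boldsymbol{\lambda}=\lambda$. This is a formal scheme, locally formally of finite type over $\Spf\bO$, and the irreducible components of its reduced subscheme are projective \cite[Theorem 2.16, Proposition 2.32]{RZ96}. The group $I_1(\Q_p)$ acts on it through $\rho$.

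For nonsplit $p$ put $\cN=\widetilde{\cN}$. For split $p$, the group $\bX$ is ordinary and $\widetilde{\cN}$ has discrete reduced subscheme. In that case the factor of $X$ at the chosen prime of $F$ has an \'etale quotient of height $1$, and we let $\cN$ be the open and closed locus where $\rho$ has height $0$ on this quotient. In all cases $U(\bW)(\Q_p)$ preserves $\cN$, and
\begin{equation}\label{eq:translates}
\widetilde{\cN}=\coprod_{h\in U(\bW_p^{\perp})/K_1}h\cN .
\end{equation}

For a tuple $\bx$ in $\bW$, the local special cycle $\cZ(\bx_p)\subseteq\cN$ is the closed formal subscheme where each $\rho^{-1}\mathbf x_i$ lifts to a homomorphism $\fX_0\to X$. The corresponding locus in $h\cN$ is $h\cZ(\bx_p)$. The bundle $\cE^{\vee}$ on $\cN$ is $\Lie\fX_0\otimes(\Lie X/(\Lie X)^+)$.

If $(\bx,\bx)=T$, let $\mathbf x'_1,\ldots,\mathbf x'_r$ be the last $r$ entries of $\bx P$, with $P$ as in Section \ref{ss:vertical_classes}. Let $\cT_i^{\mathrm{loc}}$ be the $i$-th homology sheaf of $\cO_{\cZ(\mathbf x'_{1,p})}\otimes^{\mathbb L}_{\cO_{\cN}}\cdots\otimes^{\mathbb L}_{\cO_{\cN}}\cO_{\cZ(\mathbf x'_{r,p})}$, a sheaf on $\cZ(\bx_p)$. The local degree $\deg_k(\LZ(\bx_p)_{\sV}\cdot(\cE^{\vee})^{n-m})$ is the right-hand side of \eqref{eq:vertical}, formed with $\cT_i^{\mathrm{loc}}$ and with lengths over $\bO$.

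By Witt's theorem, $U(\bW)(\Q)$ acts transitively on the tuples with Gram matrix $T$. So these local objects are independent of $\bx$ up to isomorphism.

\subsection{Framed cycles}

A \emph{framing} of a point of $\cM(S)$ is a pair of $F$-linear quasi-isogenies
\[
\phi_0\colon A_{0,\overline S}\to\bA_{0,\overline S},\qquad\phi\colon A_{\overline S}\to\bA_{\overline S}
\]
such that $\phi_0^{\dagger}\phi_0$ and $\phi^{\dagger}\phi$ are the same locally constant element of $\Q_{>0}$. The group $I'=F^{\times}\times I_1(\Q)$ acts on framings by $(a,\alpha)(\phi_0,\phi)=(a\phi_0,a\alpha\phi)$. By rigidity, two framings of the same point differ by a unique locally constant element of $I'$.

Let $\breve{\cZ}(T)_{\mathrm{framed}}$ be the functor of points of $\cZ(T)$ with a framing, and put
\[
J'(T)=\A_{F,f}^{\times}/K_0\times J(T),
\]
with the product action of $I'$. For $j=(g_0,\bx,h,g)\in J'(T)$, put $\cZ_j=h\cZ(\bx_p)$. The next lemma is the usual dictionary of \cite[Chapter 6]{RZ96}, in the form used in \cite[\S\S6.4--6.5]{CheIII}.

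\begin{lemma}\label{lem:dictionary}
For $T$ of any size and rank, there is an $I'$-equivariant isomorphism
\[
\breve{\cZ}(T)_{\mathrm{framed}}\cong\coprod_{j\in J'(T)}\cZ_j
\]
which identifies $A[p^{\infty}]$ with $X$, compatibly with the $\cO_F$-actions.
\end{lemma}

\begin{proof}
By the Serre--Tate theorem \cite[Theorem 1.2.1]{Kat81}, an abelian scheme over $S$ with a quasi-isogeny to $\bA$ over $\overline S$ amounts to two things: a $p$-divisible group over $S$ with a quasi-isogeny to $\bX$ over $\overline S$, and a locally constant $\widehat{\Z}^p$-lattice in $T^p\bA\otimes\Q$. The same applies to $\bA_0$.

The Rapoport--Zink space of signature $(1,0)$ is $\coprod_{F_p^{\times}/\cO_{F_p}^{\times}}\Spf\bO$, with universal group $\fX_0$ (the theory of canonical liftings, \cite{Gro86,Kat81}). So $(A_0,\eta_0,\phi_0)$ amounts to a locally constant $g_0\in\A_{F,f}^{\times}/K_0$. Explicitly, $g_0^p=\boldsymbol{\eta}_0\phi_0\eta_0^{-1}$, and $\phi_0$ acts as $g_{0,p}\in F_p^{\times}$ under an identification $A_0[p^{\infty}]\cong\fX_{0,S}$.

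Given $g_0$, the datum $(A,\lambda,\eta,\phi)$ amounts to a point of $\widetilde{\cN}$ and a locally constant $g\in U(V)(\A_f^p)/K^p$. The point of $\widetilde{\cN}$ has $X=A[p^{\infty}]$ and $\rho=g_{0,p}^{-1}\phi$, and its quasi-polarization is $\lambda$ times the unit $\phi_0^{\dagger}\phi_0/(g_{0,p}\bar g_{0,p})\in\Z_p^{\times}$. The element $g$ is the isometry $x\mapsto\phi x\phi_0^{-1}$, read through $\eta$ and $\boldsymbol{\eta}$.

Finally, a tuple $\ux$ of quasi-homomorphisms with Gram matrix $T$ amounts to a locally constant tuple $\bx=\phi\ux\phi_0^{-1}$ in $\bW$ with the same Gram matrix. It is integral at $p$ exactly when $\rho^{-1}\bx$ lifts to homomorphisms, and away from $p$ exactly when $g\in\cZ(\bx^p)$. Now use \eqref{eq:translates}. Equivariance is clear from the formulas.
\end{proof}

\subsection{Uniformization}

We first find a framing at each closed point, and then spread it out.

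\begin{lemma}\label{lem:hasse}
Every point of $\cZ(T)(k)$ admits a framing.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:complement} to $y$ at the given point and to $\mathbf y$ from \eqref{eq:basepoint}. We obtain elliptic curves $B\subseteq A$ and $\mathbf B\subseteq\bA$, which we equip with the restricted quasi-polarizations. Choose $F$-linear isogenies $\phi_0\colon A_0\to\bA_0$ and $\phi_1\colon B\to\mathbf B$, and put $b_i=\phi_i^{\dagger}\phi_i\in\Q_{>0}$. Define a quasi-isogeny $\phi\colon A\to\bA$ by $\phi y=\mathbf y\phi_0$ and $\phi|_B=\phi_1$. Since $y$ and $\mathbf y$ have the same Gram matrix, $\phi^{\dagger}\phi$ equals $b_0$ on the image of $y$ and $b_1$ on $B$. If $b_1/b_0$ is a norm from $F$, we obtain a framing by rescaling $\phi_1$.

For $\ell\neq p$, consider the isomorphism
\[
\Hom_{\cO_F}(T_{\ell}A_0,T_{\ell}A)\otimes\Q\longrightarrow\Hom_{\cO_F}(T_{\ell}\bA_0,T_{\ell}\bA)\otimes\Q,\qquad x\mapsto\phi x\phi_0^{-1}.
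\]
It is an isometry on the span of $y$, and it scales the form by $b_1/b_0$ on the orthogonal line. Both spaces are isometric to $V\otimes\Q_{\ell}$. Comparing determinants, we see that $b_1/b_0$ is a local norm at $\ell$. It is positive, hence a local norm at $\infty$, hence also at $p$ by Hilbert reciprocity. By Hasse's norm theorem it is a norm from $F$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $R$ be the Henselian local ring of $\cZ(T)_k$ at a closed point $z$. Every framing of $z$ extends over $R$.
\end{lemma}

\begin{proof}
Let $A$ be the universal abelian scheme over $R$. We show that every quasi-homomorphism $\phi\colon A_z\to\bA$ extends over $R$. The same argument applies to $A_0$, and the identities defining a framing then persist by rigidity.

Let $d\geq1$ be an integer such that $d\phi$ is a homomorphism. The scheme $\underline{\Hom}(A,\bA_R)$ is unramified over the strictly Henselian ring $R$, so its local ring at the point $d\phi$ is a quotient $R/\mathfrak a_d$. By Drinfeld rigidity, it suffices to show that $\mathfrak a_d$ is nilpotent for some $d$.

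Let $\mathfrak q$ be one of the finitely many minimal primes of $R$. By Lemma \ref{lem:complement}, over a finite extension of $\mathrm{Frac}(R/\mathfrak q)$ there is an isogeny $\beta$ from $A$ to a product $\bA'$ of CM elliptic curves, and we may take $\bA'$ to be defined over $k$. Let $R'$ be the normalization of $R/\mathfrak q$ in this extension. As $R$ is excellent and Henselian, $R'$ is a Noetherian normal local domain with residue field $k$. Over such a ring, homomorphisms of abelian schemes extend from the generic point \cite[Proposition I.2.7]{FC90}. So $\beta$ extends to an isogeny $A_{R'}\to\bA'_{R'}$.

Now $(\phi\circ\beta_z^{-1})_{R'}\circ\beta$ is a quasi-homomorphism over $R'$ extending $\phi$. For all sufficiently divisible $d$, the homomorphism $d\phi$ therefore extends over $R'$, which means that $\mathfrak a_d\subseteq\ker(R\to R')=\mathfrak q$. Choose $d$ which works for every $\mathfrak q$.
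\end{proof}

\begin{proposition}\label{prop:uniformization}
Forgetting the framing gives an isomorphism
\[
\coprod_{j}\cZ_j\xrightarrow{\ \sim\ }\breve{\cZ}(T),
\]
where $j$ runs over representatives of $I'\backslash J'(T)$. The number of terms is finite and equal to $\nu(T)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:hasse} and \ref{lem:spread}, every closed point of $\cZ(T)_k$ has an \'etale neighborhood over which there is a framing. Since framings only involve $\overline S$, the map $\breve{\cZ}(T)_{\mathrm{framed}}\to\breve{\cZ}(T)$ has sections \'etale locally. It is therefore an $I'$-torsor. By Lemma \ref{lem:dictionary}, the isomorphism follows once $I'$ acts freely on $J'(T)$.

Suppose that $(a,\alpha)$ fixes $(g_0,\bx,h,g)$, and let $N\geq3$ be as in the definition of small level. Then $a\in F^{\times}\cap K_0$ is a root of unity congruent to $1$ modulo $N$, so $a=1$. The element $\alpha$ fixes $\bx$. If $r=n$, it is trivial. If $r=n-1$, it acts on the line orthogonal to $\bx$ in $\bW\oplus\bW^{\perp}$ by some $a'\in F^{\times}$ of norm $1$. Its determinant on $V\otimes\A_f^p$ is $a'$ or $\bar a'$, and $\alpha\in gK^pg^{-1}$. So $a'$ is a unit away from $p$ and is congruent to $1$ modulo $N$. It is also a unit at $p$: for nonsplit $p$ because it has norm $1$, and for split $p$ because it lies in $K_1$. Hence $a'=1$.

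By freeness, the number of terms is $\#(F^{\times}\backslash\A_{F,f}^{\times}/K_0)\cdot\#(I_1(\Q)\backslash J(T))=\nu(T)$. For finiteness we may assume $J(T)\neq\emptyset$. Then \eqref{eq:basepoint} holds for $p^{2i}T$ as well, and $\bx\mapsto p^i\bx$ identifies $J(T)$ with $J(p^{2i}T)$. For large $i$ the cycle $\cZ(p^i\bx_p)$ is nonempty. Since $\breve{\cZ}(p^{2i}T)$ is quasi-compact, it contains only finitely many copies of this cycle.
\end{proof}

If $J(T)=\emptyset$, the proposition says that $\breve{\cZ}(T)$ is empty. Otherwise it shows that $\cZ(\bx_p)$ is quasi-compact and $p$-adic. Its special fiber has projective irreducible components, so this fiber and $\cZ(T)_k$ are proper over $k$.

\subsection{Local intersection numbers: vertical}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\sV$]
First let $p$ be split, and apply Proposition \ref{prop:uniformization} at each prime of $F$ above $p$ over which $\cZ(T)$ has a point. If $r=n$, then $J(T)=\emptyset$ because $\dim\bW=n-1$, so $\cZ(T)_{\F_p}$ is empty. If $r=n-1$, the global and local special fibers are zero-dimensional because $\cN$ has discrete reduced subscheme, and then the factor $[\cO]-[\cE]$ kills every term in \eqref{eq:vertical} and in its local version. In both cases the two sides vanish.

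Now let $p$ be nonsplit, and fix $j\in J'(T)$ with tuple $\bx$. Lemma \ref{lem:dictionary}, applied to the empty matrix, to $t_1,\ldots,t_r$ and to $T$, gives compatible maps
\[
\cN\to\cM_{\bO},\qquad\cZ(\mathbf x'_{l,p})\to\cZ(t_l)_{\bO}\quad(1\leq l\leq r),\qquad\Theta_j\colon\cZ(\bx_p)\to\cZ(T)_{\bO}.
\]
Framings lift uniquely along nilpotent thickenings, so these maps induce isomorphisms on completed local rings at $k$-points. The natural map $\Theta_j^*\cT_i\to\cT_i^{\mathrm{loc}}$ is thus an isomorphism on completed stalks, hence an isomorphism. Moreover $\Theta_j^*\cE\cong\cE$, and $\Theta_j^*$ commutes with taking $p$-power torsion because $\Theta_j$ is flat.

By Proposition \ref{prop:uniformization}, the right-hand side of \eqref{eq:vertical}, computed after base change to $\bO$ and with lengths over $\bO$, is $\nu(T)$ times the local degree. Passing to lengths over $\Z_{(p)}$ multiplies it by the residue degree of $F$ at $p$, which is $2[\breve F_p:\breve{\Q}_p]^{-1}$.
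\end{proof}

\subsection{Local intersection numbers: horizontal}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\sH$]
Flat parts are cut out by the ideal of $p$-power torsion, so the isomorphism of Proposition \ref{prop:uniformization} preserves them. If $r=n$, they are empty by Lemma \ref{lem:generic}, and both sides vanish.

Let $r=n-1$. By Lemma \ref{lem:generic}, the scheme $\cZ(T)_{\sH}$ is reduced. It is finite over $\cO_{F,(p)}$, because each of its finitely many generic points extends as in Corollary \ref{cor:height}. A component of degree $d$ over $\cO_{F,(p)}$ has degree $2d$ over $\Z_{(p)}$, and it contributes $d$ points to $\cZ(T)(\overline F)$. So Corollary \ref{cor:height}(2) gives
\begin{equation}\label{eq:sum}
\Int_{\sH,p,\mathrm{global}}(T)=2\sum_{z\in\cZ(T)(\overline F)}\dtau(s(z))\log p .
\end{equation}

Fix an $F$-embedding of $\overline F$ into an algebraic closure of $\breve F_p$. The points $z$ become the geometric points of the generic fiber of $\cZ(T)_{\sH}\otimes\bO$. This scheme is finite over $\bO$, so its coordinate ring is $p$-adically complete. By Proposition \ref{prop:uniformization}, it is a disjoint union of $\nu(T)$ copies of $\cZ(\bx_p)_{\sH}$, compatibly with the universal $p$-divisible groups.

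In each copy, a component $\cZ$ carries $\deg(\cZ)$ of the points $z$. They are Galois conjugate, and Corollary \ref{cor:height}(1) shows that $s_{\cZ}$ exists and equals $s(z)$ for each of them. Hence the right-hand side of \eqref{eq:sum} is
\[
\nu(T)\cdot2\sum_{\cZ}\deg(\cZ)\,\dtau(s_{\cZ})\log p=\nu(T)\cdot\Int_{\sH,p}(T).\qedhere
\]
\end{proof}

\begin{thebibliography}{MFK94}

\bibitem[Che24a]{CheI}
R.~C. Chen, \emph{Co-rank $1$ Arithmetic Siegel--Weil I: Local non-Archimedean}, arXiv:2405.01426.

\bibitem[Che24b]{CheIII}
R.~C. Chen, \emph{Co-rank $1$ Arithmetic Siegel--Weil III: Geometric local-to-global}, arXiv:2405.01428. Section numbers refer to the version dated February 8, 2025.

\bibitem[Che24c]{CheIV}
R.~C. Chen, \emph{Co-rank $1$ Arithmetic Siegel--Weil IV: Analytic local-to-global}, arXiv:2405.01429.

\bibitem[CZ26]{CZ26}
R.~C. Chen and B.~Zhu, \emph{Arithmetic Siegel--Weil formula on the product of modular curves}, arXiv:2610.20575.

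\bibitem[Deu41]{Deu41}
M.~Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper}, Abh. Math. Sem. Hansischen Univ. \textbf{14} (1941), 197--272.

\bibitem[Fal86]{Fal86}
G.~Faltings, \emph{Finiteness theorems for abelian varieties over number fields}, in: Arithmetic Geometry, Springer, 1986, 9--27.

\bibitem[FC90]{FC90}
G.~Faltings and C.-L. Chai, \emph{Degeneration of Abelian Varieties}, Springer, 1990.

\bibitem[Gro86]{Gro86}
B.~H. Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. \textbf{84} (1986), 321--326.

\bibitem[Guo26]{Guo26}
Z.~Guo, \emph{Heights of small CM cycles on unitary Shimura varieties}, arXiv:2610.25538.

\bibitem[Kat81]{Kat81}
N.~M. Katz, \emph{Serre--Tate local moduli}, in: Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 138--202.

\bibitem[KR11]{KR11}
S.~Kudla and M.~Rapoport, \emph{Special cycles on unitary Shimura varieties I. Unramified local theory}, Invent. Math. \textbf{184} (2011), 629--682.

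\bibitem[KR14]{KR14}
S.~Kudla and M.~Rapoport, \emph{Special cycles on unitary Shimura varieties II: Global theory}, J. Reine Angew. Math. \textbf{697} (2014), 91--157.

\bibitem[KRY04]{KRY04}
S.~Kudla, M.~Rapoport and T.~Yang, \emph{Derivatives of Eisenstein series and Faltings heights}, Compos. Math. \textbf{140} (2004), 887--951.

\bibitem[LL22]{LL22}
C.~Li and Y.~Liu, \emph{Chow groups and $L$-derivatives of automorphic motives for unitary groups, II}, Forum Math. Pi \textbf{10} (2022), e5.

\bibitem[LZ22]{LZ22}
C.~Li and W.~Zhang, \emph{Kudla--Rapoport cycles and derivatives of local densities}, J. Amer. Math. Soc. \textbf{35} (2022), 705--797.

\bibitem[MFK94]{MFK94}
D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer, 1994.

\bibitem[NT91]{NT91}
Y.~Nakkajima and Y.~Taguchi, \emph{A generalization of the Chowla--Selberg formula}, J. Reine Angew. Math. \textbf{419} (1991), 119--124.

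\bibitem[RSZ21]{RSZ21}
M.~Rapoport, B.~Smithling and W.~Zhang, \emph{On Shimura varieties for unitary groups}, Pure Appl. Math. Q. \textbf{17} (2021), 773--837.

\bibitem[RZ96]{RZ96}
M.~Rapoport and Th.~Zink, \emph{Period Spaces for $p$-divisible Groups}, Ann. of Math. Studies 141, Princeton Univ. Press, 1996.

\end{thebibliography}

\end{document}
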